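\documentclass[authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\nullset}{\mathcal{H}_0}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\hm}{\widehat m}
\newcommand{\mMD}{\widehat m_0^{\mathrm{MD}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{Improved plug-in FDR control for multiple discrete tests: optimal margins and discreteness in the rejection step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meah and D\"ohler showed that the Benjamini--Hochberg procedure controls the false discovery rate (FDR) when the number of true nulls is estimated by a sum of bounded transformed $p$-values plus a safety margin. For discrete tests their procedure remains conservative, since the null distributions are not used in the rejection step. We improve their result in two ways. First, we show that the optimal margin is the second moment of the normalized transformation, which need not be bounded. Second, we construct a non-randomized step-up procedure that uses the null distributions both for estimation and for rejection. It controls the FDR in finite samples under independence, retains every plug-in rejection, and is asymptotically equivalent to thresholding with the plug-in estimate of the number of false discoveries under the exact null distributions. The procedure contains a correction term whose order is shown to be optimal. Without this term the FDR can exceed its level $\alpha$ by a factor of order $\log(1/\alpha)$.
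\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}

The false discovery rate is the expected fraction of true null hypotheses among the rejected ones. For $m$ independent $p$-values, $m_0$ of them null, the procedure of \citet{BH} (BH) has FDR at most $\alpha m_0/m$. The \emph{plug-in} BH procedure tries to use the whole level $\alpha$ by rejecting the $\hat k$ smallest $p$-values, where
\begin{equation}\label{eq:plugin}
\hat k=\max\{k\in\{0,\dots,m\}:\ p_{(k)}\,\hm_0\le\alpha k\},
\end{equation}
$p_{(0)}=0$, and $\hm_0$ estimates $m_0$. The main result of \citet[Proposition 2.1]{MD} is that \eqref{eq:plugin} controls the FDR for
\begin{equation}\label{eq:MD}
\mMD=\frac1{\min_i\nu_i}+\sum_{i=1}^m\frac{g_i(p_i)}{\nu_i},
\end{equation}
whenever the $g_i:[0,1]\to[0,1]$ are non-decreasing with $\nu_i=\int_0^1g_i>0$. This covers the estimator of \citet{STS}, a variant of that of \citet{PC}, and adjustments of both to discrete tests. The strongest version known to us is the procedure MD+ of \citet{IWR}, which tests hypothesis $i$ with the smaller estimate $1/\nu_i+\sum_{j\ne i}g_j(p_j)/\nu_j$.

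All these procedures charge $t$ to each null hypothesis at threshold $t$. A discrete test with null distribution function $F_i$ costs only $F_i(t)$, which can be much smaller. This observation underlies the methods of \citet{Tarone}, \citet{Gilbert} and \citet{Heyse}. The last one uses $\sum_iF_i(t)$ in place of $mt$ and does not always control the FDR \citep{HG}. Valid variants are due to \citet{DDR}. Their adaptive versions draw on the number of rejections and not on an estimator such as \eqref{eq:MD}. Following \citet{MLJ}, the discussion of \citet{MD} leaves open how to exploit discreteness in estimation and rejection at the same time.

\subsection{Contributions}
\begin{itemize}
\item We determine the optimal safety margin in \eqref{eq:MD} and in MD+, and remove the boundedness assumption (Proposition~\ref{prop:margin}). For the Pounds--Cheng estimator the margin drops from $2$ to $4/3$.
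\item Our main result, Theorem~\ref{thm:main}, answers the open question with a uniform improvement of the plug-in procedure and of MD+. The gain is of first order: the new procedure can find all false hypotheses when \eqref{eq:plugin} finds none, even with $m_0$ known. Its limiting number of rejections is given in Proposition~\ref{prop:asymp}.
\item The most direct answer to the question is invalid (Proposition~\ref{prop:natural}), and the correction that we add to it has optimal order (Proposition~\ref{prop:lower}).
\item For small problems we give a second improvement of \eqref{eq:plugin}, which needs no correction beyond the margin in \eqref{eq:MD} (Proposition~\ref{prop:local}).
\end{itemize}
Section~\ref{sec:margin} treats the margin and Section~\ref{sec:discrete} the new procedures. Sections~\ref{sec:asymp} and~\ref{sec:lower} study their power and the size of the correction. Proofs are collected in the Appendix.

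\subsection{Distributional assumptions}

Let $\nullset$ be the set of true nulls and $m_0=|\nullset|$. Throughout, $\alpha\in(0,1)$, the $p$-values are mutually independent, and there are known distribution functions $F_i$ on $[0,1]$ with
\[
\P(p_i\le t)\le F_i(t)\quad(i\in\nullset),\qquad F_i(t)\le t\quad(1\le i\le m).
\]
The choice $F_i(t)=t$ is always allowed, and $F_i(t)=1$ for $t\ge1$. Some results also assume that
\begin{equation}\tag{Discrete}\label{discrete}
\text{each $p_i$ takes its values in a known finite set $\mathcal S_i$.}
\end{equation}
In our examples, a test \emph{with support} $\mathcal S_i$ has null distribution $F_i$, carried by $\mathcal S_i$, with $F_i(s)=s$ on $\mathcal S_i$. We write $R(t)=\#\{i:p_i\le t\}$, and $U$ denotes a uniform variable on $[0,1]$.

\subsection{FDR control for plug-in estimates}

We recall the inverse moment criterion of \citet{BR09}; see also \citet{BKY}.

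\begin{theorem}\label{thm:IMC}
Let $\hm_0$ be non-decreasing in each $p$-value, and let $p_{0,i}$ be the vector of $p$-values with $p_i$ set to $0$. Then \eqref{eq:plugin} has $\FDR\le\alpha$, provided that
\begin{equation}\tag{IMC}\label{IMC}
\E\big[1/\hm_0(p_{0,i})\big]\le1/m_0\qquad\text{for all }i\in\nullset .
\end{equation}
\end{theorem}

More generally, the \emph{step-up procedure with scores} $Q_1,\dots,Q_m$ rejects $\{i:Q_i\le\alpha\hat k\}$, where $\hat k$ is the largest $k\ge0$ such that at least $k$ scores are at most $\alpha k$. It makes exactly $\hat k$ rejections, and lowering the scores can only enlarge the rejection set. The scores $p_i\hm_0$ give \eqref{eq:plugin}.

\section{A sharp result for plug-in estimators}\label{sec:margin}

Let $h_i:[0,1]\to[0,\infty]$ be non-decreasing with $\E h_i(U)=1$, and put
\[
\gamma_i=\E\big[h_i(U)^2\big]\ge1 .
\]
For finite margins $c,c_1,\dots,c_m>0$ consider
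\begin{equation}\label{eq:est}
\hm_0=c+\sum_{j=1}^mh_j(p_j),\qquad \hm_{0,i}=c_i+\sum_{j\ne i}h_j(p_j).
\end{equation}
We use the convention $0\cdot\infty=0$. The leave-one-out form $\hm_{0,i}$ is that of \citet{IWR}. With $h_i=g_i/\nu_i$, the choices $c=1/\min_i\nu_i$ and $c_i=1/\nu_i$ give \eqref{eq:MD} and MD+. For tests with finite supports as above, the rescaled and conditional mean estimators of \citet{MD} are of the form \eqref{eq:MD}, with $g_i$ constant between support points.

\begin{proposition}\label{prop:margin}
\begin{itemize}
\item[(a)] If $c\ge\max_i\gamma_i$, then $\hm_0$ satisfies \eqref{IMC}, so \eqref{eq:plugin} controls the FDR at level $\alpha$.
\item[(b)] If $c_i\ge\gamma_i$ for all $i$, the step-up procedure with scores $p_i\hm_{0,i}$ controls the FDR at level $\alpha$.
\item[(c)] Let $h_i=h$ for all $i$, with $h(0+)=0$. If $c<\E[h(U)^2]\le\infty$, then for every large $m$ there is an $\alpha$ at which \eqref{eq:plugin} has $\FDR>\alpha$ for uniform null $p$-values.
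\end{itemize}
\end{proposition}

For $h_i=g_i/\nu_i$ we have $\gamma_i\le1/\nu_i$, with equality only if $g_i(U)\in\{0,1\}$ almost surely. So the margins $1/\nu_i$ can be lowered for all transformations other than Storey's indicators. The choice $h(u)=2u$ yields the estimator $4/3+2\sum_ip_i$. The unbounded choice $h(u)=-\log(1-u)$ recovers the margin $2$ of \citet{ZZD} and shows that it is optimal.

\section{Adjusted procedures for discrete $p$-values}\label{sec:discrete}

From now on $h_i\le b<\infty$ for all $i$. For \eqref{eq:MD} one may take $b=1/\min_i\nu_i$. At threshold $t$, the expected number of false discoveries is at most $\sum_{i\in\nullset}F_i(t)$. Since $\E h_i(p_i)\ge1$ for true nulls, this sum is estimated conservatively by
\begin{equation}\label{eq:W}
W(t)=\sum_{i=1}^mF_i(t)\,h_i(p_i).
\end{equation}

\subsection{The direct adjustment fails}

When $F_i(t)=t$, the plug-in scores are $W(p_i)+cp_i$. It is tempting to use these scores for general $F_i$. They are not valid, even with a much larger margin.

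\begin{proposition}\label{prop:natural}
Let $n\ge1$ and $0\le\Delta_m=o(m)$. There is a sequence of discrete models with $m\to\infty$ such that, for the rescaled Storey transformations $h_i(u)=\ind{F_i^{-1}(u)>1/2}/(1-F_i(1/2))$, the step-up procedure with scores $W(p_i)+\Delta_mp_i$ satisfies
\[
\liminf\FDR\ \ge\ \alpha\,e^{-n\alpha}\sum_{k=1}^n\frac1k .
\]
\end{proposition}

For $\alpha=0.05$ and $n=7$ the bound exceeds $0.09$. For $n=\lfloor1/\alpha\rfloor$ it is at least $e^{-1}\alpha\log(1/\alpha)$.

\subsection{Adjusting the scores}

For $L\ge4$ define
\begin{equation}\label{eq:scores}
\overline V(t)=\Big(\sqrt{W(t+t/L)}+5\sqrt{bL}\Big)^2,\qquad
Q_i=\min\big\{p_i\,\hm_{0,i},\ \overline V(p_i)\big\}.
\end{equation}
The function $\overline V$ is a confidence envelope for the number of false discoveries in the spirit of \citet{GW}; see \citet{Perier} for envelopes with heterogeneous nulls. Each hypothesis thus receives the better of two scores. The next theorem shows that this choice costs nothing in the level.

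\begin{theorem}\label{thm:main}
Let $\gamma_i\le c_i\le2b$ for all $i$. The step-up procedure with scores \eqref{eq:scores} controls the FDR at level $\alpha$ in each of the following cases.
\begin{itemize}
\item[(a)] The $F_i$ are arbitrary, $\varepsilon=\min_i(c_i-\gamma_i)>0$, and
\[
L\ge\log\frac{40\,b^2m^{3/2}}{\alpha\varepsilon}.
\]
\item[(b)] \eqref{discrete} holds, $\kappa=\min_ic_i-1>0$, and
\[
L\ge\log\frac{40\,b^2m^{7/2}}{\alpha}+(D+1)\log\frac{4b^2}{\kappa},
\]
where $D\ge1$ is an integer such that at most $D$ of the sets $\mathcal S_i$ have more than $D$ points.
\end{itemize}
For all data, the procedure rejects every hypothesis rejected by the step-up procedure with scores $p_i\hm_{0,i}$. It also rejects all $p_i\le t$ whenever $\overline V(t)\le\alpha R(t)$.
\end{theorem}

For discrete tests, part (b) with $c_i=b=1/\min_j\nu_j$ improves the plug-in procedure for \emph{every} estimator \eqref{eq:MD}, except in the trivial case $\nu_1=\dots=\nu_m=1$. If all $\nu_i<1$, the choice $c_i=1/\nu_i$ improves MD+. The optimal margins $c_i=\gamma_i$ are allowed as soon as no $h_i(U)$ is constant. Part (a) needs no discreteness, and it improves MD+ whenever no $g_i$ is almost everywhere an indicator.

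The idea of the proof is to count the false discoveries that a leave-one-out procedure would make with uniform null $p$-values. Outside an event of probability $O(\sqrt m\,e^{-L})$, this count bounds the actual number of false discoveries, whichever score is used. The exceptional event is paid for by the surplus $\varepsilon$ in case (a). In case (b) it is paid for by discreteness itself, because a random cut-off cannot always land on one of a few support points.

\subsection{Adjusting the estimator by local weights}

Since $\overline V\ge25bL$, the scores \eqref{eq:scores} help only when there are many discoveries. The following procedure has no such restriction. For $q>0$ let
\[
k(q)=\max\{k\le m:R(qk)\ge k\},\qquad k^+(q)=\max\{k\le m:R(qk)+1\ge k\}.
\]
Thus $k(q)$ is the number of BH rejections with critical values $qk$. Define
\begin{align*}
\omega_j(q)&=\sup_{0<s\le qk^+(q)}\frac{F_j(s)}{\max\{s,\ q,\ q(R(s)-1)\}}\ \in[0,1],\\
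\hm_0(q)&=\max_j\omega_j(q)h_j(1)+\sum_{j=1}^m\omega_j(q)h_j(p_j),
\end{align*}
and call $q$ \emph{feasible} if $q\,\hm_0(q)\le\alpha$.

\begin{proposition}\label{prop:local}
The procedure that rejects the $\hat k=\max\{k(q):q\text{ feasible}\}$ smallest $p$-values controls the FDR at level $\alpha$. For $h_i=g_i/\nu_i$ it retains all rejections of \eqref{eq:plugin} with $\mMD$.
\end{proposition}

If $F_j(t)=t$ and $qk^+(q)\le1$, then $\omega_j(q)=1$, as in \eqref{eq:MD}. A test that cannot reach the cut-off $qk^+(q)$ has weight zero, as in Tarone's method. The supremum in $\omega_j$ is a data-dependent relative of the bound $\sum_i\max_kF_i(\tau_k)/k$ for critical values $\tau_k$ in \citet{DDR}. The last step of the proof resembles the argument for monotone losses in conformal risk control \citep{CRC}.

\section{Asymptotic power}\label{sec:asymp}

Suppose that the quadruples $(F_i,h_i,\ind{i\in\nullset},p_i)$ are i.i.d., with our assumptions holding conditionally on the first three components. Put
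\begin{gather*}
G(t)=\P(p_1\le t),\qquad w(t)=\E[F_1(t)h_1(p_1)],\\
\beta(\alpha)=\sup\{G(t):t\in[0,1],\ w(t)\le\alpha G(t)\}.
\end{gather*}
The function $\beta$ is non-decreasing, so it has at most countably many discontinuities.

\begin{proposition}\label{prop:asymp}
Let $L\to\infty$ and $L=o(m)$, and let $\beta$ be continuous at $\alpha$. Then the procedure of Theorem~\ref{thm:main} satisfies $\hat k/m\to\beta(\alpha)$ almost surely. The uncorrected scores $W(p_i)$ give the same limit.
\end{proposition}

The condition $L=o(m)$ is compatible with Theorem~\ref{thm:main}(a) for fixed $\varepsilon$. It is compatible with (b), for fixed $\kappa$, for every mixture of finitely supported tests, because the law of large numbers allows $D=o(m)$.

Suppose in addition that true nulls follow $F_i$ with $\E h_i(p_i)=1$, and that $h_i(p_i)=0$ for false nulls. Then $w(t)=\P(p_1\le t,\,1\in\nullset)$. In this case $\beta(\alpha)$ is the oracle value: the supremum of the fractions rejected by thresholds with limiting false discovery proportion at most $\alpha$.

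\begin{example}\rm
Let $\alpha=0.05$ and $h_i(u)=2\cdot\ind{u>1/2}$. Half of the tests have support $\{0.04,1/2,1\}$, and half of these are false nulls with $p_i=0.04$. The other tests are true nulls with support $\{1/2,1\}$. At $t=0.04$ we have $G(t)=0.26$ and $w(t)=0.01<\alpha G(t)=0.013$, so the procedure of Theorem~\ref{thm:main} eventually rejects all false nulls. So does that of Proposition~\ref{prop:local}, because $q=t/R(t)$ has $q\hm_0(q)\le0.01/0.26+o(1)$. In contrast, $m_0t/m\to0.03$ and $\sum_iF_i(t)/m\to0.02$, and the thresholds $1/2$ and $1$ fail as well. Hence plug-in BH with the true $m_0$ and Heyse's procedure eventually reject nothing.
\end{example}

\section{Some remarks on the size of the correction}\label{sec:lower}

Theorem~\ref{thm:main} takes $L$ of order $\log m$ in case (a), and of order $D+\log m$ in case (b). Already for Storey's estimator, neither the logarithm in (a) nor the linear term in (b) can be reduced.

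\begin{proposition}\label{prop:lower}
Let $h_i(u)=2\cdot\ind{u>1/2}$, $b=2$ and $c_i=c$.
\begin{itemize}
\item[(a)] Let $c\in[2,4]$ and $4\le L=o(\log m)$. For every $\alpha$ there are discrete models, with arbitrarily large $m$, in which the scores \eqref{eq:scores} give $\FDR>\alpha$.
\item[(b)] Let $c=2$ and $\alpha\le0.1$. There is a sequence of discrete models, each with two distributions $P_0,P_1$, with the following properties. Under $P_1$ there are $m/1000$ false nulls, and the scores \eqref{eq:scores} with any $4\le L=o(m)$ reject all of them with probability tending to one. However, \emph{every} procedure that retains the rejections of \eqref{eq:plugin} and has $\FDR\le\alpha$ under $P_0$ rejects nothing with $P_1$-probability at least $1-\alpha-o(1)$.
\end{itemize}
\end{proposition}

Part (b) shows that $\varepsilon=0$ cannot be allowed in Theorem~\ref{thm:main}(a). Since $D=m$ is always permitted, it also shows that the term linear in $D$ cannot be replaced by $o(D)$.

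\section{Discussion}

For a common transformation with $h(0+)=0$ and second moment $\gamma$, the results identify three regimes. With a margin below $\gamma$, even the plug-in procedure fails. With a margin above $\gamma$ and bounded $h$, the null distributions can be used in the rejection step with a logarithmic correction. At the margin $\gamma$ this remains possible with $L=o(m)$ for discrete tests with $D=o(m)$, but not for arbitrarily rich supports.

The constants in \eqref{eq:scores} have not been optimized and are large, so Theorem~\ref{thm:main} is aimed at problems with very many discoveries. Proposition~\ref{prop:local} can give gains at any sample size, but we do not claim that it attains $\beta(\alpha)$ or contains MD+. Proposition~\ref{prop:lower}(a) concerns the scores \eqref{eq:scores} only, whereas part (b) concerns all procedures. Dependent $p$-values are not covered.

\appendix
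\section{Auxiliary definitions, results and proofs}
\subsection{Some definitions and results}

In proofs of FDR control we may assume $m_0\ge1$ and treat the non-null $p$-values as fixed. We realize each null $p$-value as its quantile function evaluated at $U_i$, with $U_i$ independent and uniform. Then $p_i$ is non-decreasing in $U_i$, we have $U_i\le p_i$, and $p_i\le t$ implies $U_i\le F_i(t)$. For $i\in\nullset$ put
\[
Y_i=h_i(U_i)\le h_i(p_i),\qquad S=\sum_{j\in\nullset}Y_j,\qquad M_i=c_i+S-Y_i\le\hm_{0,i}.
\]
Note that $M_i$ does not depend on $U_i$. We write $V$ for the number of false discoveries and $K=\max(\hat k,1)$, so that $\FDR=\E[V/K]$.

The first lemma is a version of the dependency control lemma of \citet{BR08}.

\begin{lemma}\label{lem:dc}
Let $X\in[0,1]$ satisfy $\P(X\le t)\le F(t)$ for all $t$, and let $K$ be positive and non-increasing on a Borel set $I\subset[0,1]$. Then
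\[
\E\frac{\ind{X\in I}}{K(X)}\le\sup_{x\in I}\frac{F(x)}{K(x)},\qquad\text{where }\sup\emptyset=0.
\]
\end{lemma}
\begin{proof}
For $x\in I$ we have $\E[\ind{X\in I,X\le x}/K(X)]\le F(x)/K(x)$. Take $x=\sup I$ if this point is in $I$, and otherwise let $x$ increase to $\sup I$ within $I$.
\end{proof}

If all scores are non-decreasing in each $p$-value, then $K$ is non-increasing in each $U_i$. Conditioning on the other variables, Lemma~\ref{lem:dc} gives
\begin{equation}\label{eq:dc}
\E\frac{\ind{U_iM_i\le\alpha K}}{K}\le\alpha\,\E\frac1{M_i},\qquad i\in\nullset .
\end{equation}

\begin{lemma}\label{lem:inv}
If $c_i\ge\gamma_i$ for all $i$, then $\sum_{i\in\nullset}\E[1/M_i]\le1$. If also $h_i\le b$ and $c_i\le2b$ for all $i$, then $M_i\le2bm_0$ and
\[
\sum_{i\in\nullset}\E\frac1{M_i}\le1-\sum_{i\in\nullset}\frac{c_i-\gamma_i}{(2bm_0)^2}.
\]
\end{lemma}
\begin{proof}
For $s\ge0$, with $0/0=0$, the Cauchy--Schwarz inequality yields
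\[
1=(\E Y_i)^2\le\E\Big[\frac{Y_i}{Y_i+s}\Big]\,\E[Y_i(Y_i+s)]=\E\Big[\frac{Y_i}{Y_i+s}\Big](\gamma_i+s).
\]
By independence, $\E[1/(\gamma_i+S-Y_i)]\le\E[Y_i/S]$, and the right-hand sides sum to at most one. In the bounded case $M_i\le2b+(m_0-1)b\le2bm_0$. Hence $1/(\gamma_i+S-Y_i)-1/M_i\ge(c_i-\gamma_i)/(2bm_0)^2$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $b\ge1$, $L\ge4$ and $z=\sqrt{bL}$. Let $X(t)$ be a finite sum of independent non-decreasing processes with values in $[0,b]$, with mean $\mu(t)\le m$. For fixed $t$, each of the inequalities $\pm(\sqrt{X(t)}-\sqrt{\mu(t)})\le z$ fails with probability at most $e^{-L}$. Moreover, each of the two statements
\[
\pm\big(\sqrt{X(t)}-\sqrt{\mu(t)}\big)\le\tfrac54z\quad\text{for all }t
\]
fails with probability at most $(2\sqrt m+1)e^{-L}$.
\end{lemma}
\begin{proof}
Chernoff's inequality bounds $\P(X\ge x)$ for $x\ge\mu$, and $\P(X\le x)$ for $0<x\le\mu$, by $\exp\{-(x\log(x/\mu)-x+\mu)/b\}$. Since $\log(x/\mu)\ge2(1-\sqrt{\mu/x})$, this is at most $\exp\{-(\sqrt x-\sqrt\mu)^2/b\}$. This proves the first claim.

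Since $z\ge2$, at most $2\sqrt m+1$ of the intervals $T_j=\{t:jz/4\le\sqrt{\mu(t)}<(j+1)z/4\}$, $j\ge0$, are non-empty. By monotonicity, the supremum and the infimum of $X$ over $T_j$ are sums of independent variables in $[0,b]$. The square roots of their means lie in $[jz/4,(j+1)z/4]$. Apply the first claim to these sums and take a union bound.
\end{proof}

\subsection{Proofs of results}

\begin{proof}[Proof of Proposition~\ref{prop:margin}]
(a) We use the two-point bound on Laplace transforms that goes back to \citet{Bennett}. The measure $y\,\P(Y_j\in dy)$ is a probability with mean $\gamma_j\le c$. Jensen's inequality therefore gives $\E[Y_je^{-sY_j}]\ge e^{-cs}$ for $s\ge0$. Integrating,
\[
\E e^{-tY_j}\le\phi(t):=1-(1-e^{-ct})/c .
\]
Since $\hm_0(p_{0,i})\ge c+S-Y_i$, $\phi'(t)=-e^{-ct}$ and $c\ge1$, we obtain
\[
\E\frac1{\hm_0(p_{0,i})}\le\int_0^\infty e^{-ct}\phi(t)^{m_0-1}dt=\frac{1-(1-1/c)^{m_0}}{m_0}\le\frac1{m_0}.
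\]

(b) A rejected null satisfies $U_iM_i\le\alpha K$. Combine \eqref{eq:dc} with Lemma~\ref{lem:inv}.

(c) Let all $p$-values be uniform nulls, so that the FDR is the probability of a rejection. For $\delta\in(0,1)$ and $\alpha\le c\delta$, each event $\{p_i(c+h(\delta)+S-Y_i)\le\alpha\}$ forces $p_i\le\delta$ and hence a rejection. Two such events occur together with probability at most $(\alpha/c)^2$. Letting $\alpha\to0$ and then $\delta\to0$ gives
\[
\liminf_{\alpha\to0}\FDR/\alpha\ge m\,\E[1/X],\qquad X=c+Y_1+\dots+Y_{m-1}.
\]
Replace each $Y_j$ by its conditional expectation given a dyadic partition of $[0,1]$. By Jensen's inequality this can only decrease $\E[1/X]$. For a fine enough partition, the new variables have a finite second moment $\gamma'>c$. With $\mu=\E X=c+m-1$,
\[
\E\frac1X=\frac1\mu+\frac1{\mu^2}\,\E\frac{(X-\mu)^2}{X}.
\]
By the central limit theorem and Fatou's lemma, the last expectation is at least $\gamma'-1-o(1)$. Hence $m\E[1/X]\ge1+(\gamma'-c-o(1))/m>1$ for large $m$.
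\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:natural}]
For $k=1,\dots,n$ take $N_k=(n+1-k)N$ true nulls with support $\{s_k,1\}$. For $k\ge2$ add one false null with the same support and $p$-value $s_k$. Put $a_k=s_k/(1-s_k)$ and define the $s_k$ recursively by
\begin{equation}\label{eq:rec}
\sum_{j\le k}N_ja_j-a_k+\Delta_ms_k=\alpha k .
\end{equation}
Since $\Delta_m=o(N)$, induction shows that the $s_k$ exist for large $N$ and that $N_ks_k\to\alpha$ as $N\to\infty$. So eventually $s_1<\dots<s_n<1/2$, and $h_i(u)=\ind{u>s_k}/(1-s_k)$ in group $k$.

Suppose that exactly one null $p$-value is below $1$, and that it lies in group $j$. This event has limiting probability $\alpha e^{-n\alpha}$. For $k\ge j$ we then have $R(s_k)=k$, and by \eqref{eq:rec} the score at $s_k$ is $\alpha k+a_k-a_j$. This equals $\alpha k$ for $k=j$ and exceeds $\alpha k$ for $k>j$. The score at $1$ is at least $m-n>\alpha m$. Hence $\hat k=j$ and $V=1$. Summing over $j$ proves the claim.
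\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last two assertions follow from the definition of a step-up procedure and the monotonicity of $\overline V$. Each score is non-decreasing in each $p$-value, so \eqref{eq:dc} applies. Put
\begin{gather*}
z=\sqrt{bL},\qquad A(t)=\sum_{i\in\nullset}F_i(t),\qquad M=S+2b,\\
B=\{i\in\nullset:p_iM_i\le\alpha K\},\qquad N=\#\{i\in\nullset:U_iM_i\le\alpha K\}\ge|B| .
\end{gather*}
Note that $M-3b\le M_i\le M$.

\emph{Step 1: a good event.} We have $W(t)\ge\sum_{i\in\nullset}F_i(t)Y_i$, and the latter sum has mean $A(t)$. By Lemma~\ref{lem:conc}, there is an event $\Omega$ with $\P(\Omega^c)\le(6\sqrt m+4)e^{-L}\le10\sqrt m\,e^{-L}$ on which, for all $t\ge0$ and $u\in[0,1]$,
\begin{align}
\sqrt{\#\{i\in\nullset:U_i\le F_i(t)\}}&\le\sqrt{A(t)}+\tfrac54z\le\sqrt{W(t)}+\tfrac52z,\label{eq:good1}\\
\sqrt{\#\{i\in\nullset:U_i\le u\}}&\ge\sqrt{m_0u}-\tfrac54z,\label{eq:good2}
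\end{align}
and $\sqrt S\le\sqrt{m_0}+z$. Since $2b\le z^2/2$, the last inequality implies
\begin{equation}\label{eq:good3}
\sqrt M\le\sqrt{m_0}+\sqrt{3/2}\,z<\sqrt{m_0}+\tfrac54z .
\end{equation}

\emph{Step 2: on $\Omega$, either all false discoveries lie in $B$, or $V\le N-1$.} Suppose that a rejected null $j$ is not in $B$. Then $p_j\hm_{0,j}>\alpha K$, so $\overline V(p_j)\le\alpha K$. Let $\tau$ be the largest null $p$-value with $\overline V(\tau)\le\alpha K$, and set $\tau'=\tau+\tau/L$ and $u=\alpha K/M$. Then $u<p_j\le\tau\le1$, and in particular
\begin{equation}\label{eq:Mlarge}
M>\alpha K\ge\overline V(\tau)\ge25bL .
\end{equation}
Every $i\in B$ therefore satisfies
\[
p_i\le\frac{\alpha K}{M-3b}\le\frac{u}{1-3/(25L)}\le\tau' .
\]
The other false discoveries have $p_i\le\tau$. So every false discovery has $U_i\le F_i(\tau')$, and \eqref{eq:good1} gives
\[
\sqrt V\le\sqrt{W(\tau')}+\tfrac52z\le\sqrt{\alpha K}-\tfrac52z .
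\]
On the other hand, $N$ counts every null with $U_i\le u$. By \eqref{eq:good2} and \eqref{eq:good3},
\[
\sqrt N\ge\sqrt{m_0u}-\tfrac54z>\sqrt{Mu}-\tfrac52z=\sqrt{\alpha K}-\tfrac52z .
\]
Hence $N>V$, as claimed.

\emph{Step 3: case (a).} By Step 2, $V\le N$ on $\Omega$. Since $V/K\le1$, inequality \eqref{eq:dc} and Lemma~\ref{lem:inv} give
\begin{equation}\label{eq:bounda}
\FDR\le\alpha-\alpha\sum_{i\in\nullset}\frac{c_i-\gamma_i}{(2bm_0)^2}+10\sqrt m\,e^{-L}.
\end{equation}
The subtracted term is at least $\alpha\varepsilon/(4b^2m)$, which proves (a).

\emph{Step 4: reductions in case (b).} Put $\rho=\kappa/(4b^2)$. Since $\kappa\le2b-1\le b^2$, we have $\rho\le1/4$. The assumption on $L$ reads
\begin{equation}\label{eq:Lb}
10\sqrt m\,e^{-L}\le\frac{\alpha\rho^{D+1}}{m(2bm)^2},
\end{equation}
and it implies $L\ge D+1$.

If $m_0\le D$, then $M\le(m_0+2)b\le25bL$. The derivation of \eqref{eq:Mlarge} did not use $\Omega$, so all false discoveries lie in $B$ for all data. Then $\FDR\le\E[N/K]\le\alpha$.

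If some true null has $c_j-\gamma_j\ge\kappa/2$, then $c_j-\gamma_j\ge\rho$, and \eqref{eq:bounda} with \eqref{eq:Lb} gives $\FDR\le\alpha$.

So assume that $m_0>D$ and that $\gamma_j-1>\kappa/2$ for all $j\in\nullset$. Let the $U_j'$ be independent copies of the $U_j$. The variable $Z_j=h_j(U_j)-h_j(U_j')$ is symmetric and bounded by $b$, so
\[
\kappa<\E Z_j^2\le\rho^2+2b^2\,\P(Z_j\ge\rho).
\]
As $\rho^2\le\kappa/2$, we get $\P(Z_j\ge\rho)\ge\rho$.

\emph{Step 5: the gain from discreteness.} Since $m_0>D$, we can fix a true null $i$ with $|\mathcal S_i|\le D$ and $D$ further true nulls $j_1,\dots,j_D$. In both alternatives of Step 2, on $\Omega$,
\[
V\le\ind{p_iM_i\le\alpha K}+\sum_{j\in\nullset\setminus\{i\}}\ind{U_jM_j\le\alpha K}.
\]
Given $(U_j)_{j\ne i}$, write $K(s)$ for the value of $K$ when $p_i=s$, and define
\[
\psi=\max\{s/K(s):s\in\mathcal S_i,\ sM_i\le\alpha K(s)\},\qquad\delta=\alpha/M_i-\psi\ge0,
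\]
with $\max\emptyset=0$. Apply Lemma~\ref{lem:dc} to the term $i$, inequality \eqref{eq:dc} to the other terms, and then Lemma~\ref{lem:inv}. This gives
\begin{equation}\label{eq:boundb}
\FDR\le\alpha-\E\delta+10\sqrt m\,e^{-L}.
\end{equation}

For $a=0,\dots,D$, let a superscript $a$ indicate that $U_{j_1},\dots,U_{j_a}$ have been replaced by their copies. Each $\delta^a$ has the law of $\delta$. With probability at least $\rho^D$, all of $Z_{j_1},\dots,Z_{j_D}$ are at least $\rho$. On this event every replacement lowers a $U_j$. Hence $K^a(s)$ is non-decreasing in $a$, and $M_i^a$ decreases by at least $\rho$ at each step. We claim that then
\[
\max_a\delta^a\ge\alpha\rho/(2bm)^2 .
\]
If the set defining some $\psi^a$ is empty, then $\delta^a=\alpha/M_i^a\ge\alpha/(2bm)$, which suffices. Otherwise, since $|\mathcal S_i|\le D$, two indices $a<a'$ share a maximizer $s$. Then
\[
\psi^{a'}=\frac s{K^{a'}(s)}\le\frac s{K^a(s)}\le\frac\alpha{M_i^a},
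\qquad\text{so}\qquad
\delta^{a'}\ge\frac\alpha{M_i^{a'}}-\frac\alpha{M_i^a}\ge\frac{\alpha\rho}{(2bm)^2}.
\]
This proves the claim, and hence $(D+1)\E\delta\ge\alpha\rho^{D+1}/(2bm)^2$. As $D+1\le m$, inequalities \eqref{eq:Lb} and \eqref{eq:boundb} give $\FDR\le\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For $h_j=g_j/\nu_j$ we have $\hm_0(q)\le\mMD$, so $q=\alpha/\mMD$ is feasible. This gives the inclusion.

Fix all $p$-values except $p_j$. Let $I_j$ be the set of values $x$ of $p_j$ at which $j$ is rejected, and let $\hat k_j(x)$ be the corresponding number of rejections. Take $x\in I_j$ and a feasible $q$ with $k(q)=\hat k_j(x)$, so that $x\le qk(q)$. Lowering $x$ leaves $R$ unchanged on $[qk(q),\infty)$ and does not decrease it elsewhere. So $k(q)$ and $k^+(q)$ are unchanged, and $q$ stays feasible. Thus $I_j$ is an interval on which $\hat k_j$ is non-increasing.

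The quantity $\ell_j=\sup_{x\in I_j}F_j(x)/\hat k_j(x)$ does not depend on $p_j$. Lemma~\ref{lem:dc} and $\E h_j(p_j)\ge1$ for $j\in\nullset$ give
\[
\FDR\le\sum_{j\in\nullset}\E\ell_j\le\E\sum_{j=1}^m\ell_jh_j(p_j).
\]
We show that the last sum is at most $\alpha$ for all data.

Consider the indices $j$ with $I_j\neq\emptyset$, and choose $x_j\in I_j$ for each. A superscript $j$ refers to the data with $p_j$ replaced by $x_j$. Put $k_j=\hat k_j(x_j)\ge1$, and let $q_j$ be feasible for these data with $k^j(q_j)=k_j$. Let $i$ maximize $q_j$, and write $q=q_i$.

Fix $j$ and put $s=q_jk_j\ge x_j$. The two modified data sets differ only in coordinates $i$ and $j$. Coordinate $j$ is counted in $R^j(s)=k_j$, so $R^i(s)\le k_j+1$. Therefore
\[
\max\{s,\ q,\ q(R^i(s)-1)\}\le qk_j .
\]
Next, $k_j\le k^{+,i}(q)$. This is clear if $k_j\le k_i$. Otherwise $x_i\le qk_j$, so coordinate $i$ is counted in $R^i(qk_j)$, and $R^i(qk_j)+1\ge R^j(qk_j)\ge k_j$. Hence $s\le qk^{+,i}(q)$, and
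\[
F_j(x_j)/k_j\le F_j(s)/k_j\le q\,\omega_j^i(q).
\]
Summing over $j$,
\[
\sum_j\frac{F_j(x_j)}{k_j}h_j(p_j)\le q\Big(\omega_i^i(q)h_i(1)+\sum_{j\ne i}\omega_j^i(q)h_j(p_j)\Big)\le q\,\hm_0^i(q)\le\alpha .
\]
Taking the supremum over the $x_j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asymp}]
The functions $R/m$ and $W/m$ are averages of bounded, non-decreasing, right-continuous i.i.d.\ processes. By the Glivenko--Cantelli argument they converge uniformly to $G$ and $w$, almost surely. Since $w$ is right-continuous, also $\overline V(t)/m\to w(t)$ for every $t$.

Let $\alpha'<\alpha$ and $w(t)\le\alpha'G(t)$ with $G(t)>0$. Eventually $\overline V(t)\le\alpha R(t)$, and then $\hat k\ge R(t)$. Hence $\liminf\hat k/m\ge\beta(\alpha')$.

Conversely, $F_j(t)\le t$ gives $Q_i\ge W(p_i)-b$. If $\hat k\ge1$, the largest rejected $p$-value $T$ thus satisfies $\hat k\le R(T)$ and $W(T)\le\alpha R(T)+b$. For $\alpha''>\alpha$, $\eta>0$ and large $m$, it follows that $G(T)\le\eta$ or $w(T)\le\alpha''G(T)$. Hence $\limsup\hat k/m\le\beta(\alpha'')$. Let $\alpha'$ and $\alpha''$ tend to $\alpha$. The same argument applies to the scores $W(p_i)$.
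\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Both parts use the following design. Let $0<t_1<t_2=3/8$ and
\[
\Gamma=\{\alpha k/(c+2j):1\le k\le m,\ 0\le j\le m\}\cap(0,t_1].
\]
Tests of type A have support $\Gamma\cup\{t_1,1/2,1\}$. Tests of type B have the additional point $t_2$. False nulls are of type B and have $p_i=t_2$. Thus $\hm_0=c+S$, and $\hm_{0,i}=\hm_0$ when $p_i\le1/2$. Since $L\ge4$, we have $W(t_2+t_2/L)=W(t_2)$.

Put $\xi=R(t_1)/(t_1\hm_0)$, and let $\mathcal A$ be the event that $p_{(k)}\hm_0\le\alpha k$ for some $1\le k\le R(t_1)$. Then
\begin{equation}\label{eq:simes}
\P\big(\mathcal A\mid\max(p_i,t_1),\,1\le i\le m\big)=\min(1,\alpha\xi),\qquad
\E\xi=\sum_{i\in\nullset}\E\frac1{M_i}.
\end{equation}
The second identity follows from independence. The first is clear if $\alpha\xi\ge1$. Otherwise all critical values involved lie in $\Gamma$, so we may replace the $p_i\le t_1$ by the $U_i$, which are conditionally uniform on $[0,t_1]$. We then use the identity of \citet{Simes}: for $n$ independent uniform variables and $a\in[0,1]$, the probability that $U_{(k)}\le ak/n$ for some $k$ equals $a$.

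\emph{Part (a).} Let $t_1=1/8$ and take $n$ true nulls of each type. Let $V_2$ count the null $p$-values at most $t_2$. Define centered variables $X_1,\dots,X_4$ by
\begin{align*}
R(t_1)&=\tfrac n4(1+X_1/\sqrt n),&V_2&=\tfrac n2(1+X_2/\sqrt n),\\
S&=2n(1+X_3/\sqrt n),&W(t_2)&=\tfrac n2(1+X_4/\sqrt n).
\end{align*}
Put $Z=\alpha X_2-X_4$ and $Z'=X_2-X_4-X_1+X_3$. The pair $(Z,Z')$ is a normalized sum of $n$ bounded i.i.d.\ vectors, and $\sigma^2=\mathrm{Var}\,Z>0$ does not depend on $n$. A null with $F_i(t_2)=f$ contributes $(4\alpha f+8f^2-\alpha-2f)/n$ to their covariance. Adding the cases $f=1/8$ and $f=3/8$ gives $\mathrm{Cov}(Z,Z')=1/4$.

Let $x=\sigma\sqrt{(\log n)/2}$ and take $\lfloor n(1-\alpha-x/\sqrt n)/(2\alpha)\rfloor$ false nulls, so that
\[
\alpha R(t_2)=\tfrac n2\big(1+(\alpha X_2-x)/\sqrt n\big)+O(1).
\]
By Hoeffding's inequality, the event $\mathcal E=\{\max_j|X_j|\le\log n\}$ has probability $1-o(n^{-2})$. On $\mathcal E$, for large $n$, we have $\alpha\xi<1$ and
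\[
S-2>\alpha m,\qquad S/2>\alpha R(1/2),\qquad t_2\hm_0>\alpha R(t_2).
\]
The first two inequalities exclude the rejection of $p$-values equal to $1$ or $1/2$. By the third, $p$-values equal to $t_2$ are rejected exactly on $J=\{\overline V(t_2)\le\alpha R(t_2)\}$. On $\mathcal E\cap J$ the false discovery proportion is $V_2/R(t_2)$. On $\mathcal E\setminus J$ it is at least $\mathbf 1_{\mathcal A}$. Jensen's inequality gives $\E\xi\ge2n/(c+2n-1)$, and $\xi=O(n)$ always. Hence \eqref{eq:simes} yields
\begin{equation}\label{eq:excess}
\frac{\FDR}\alpha\ge1-O(1/n)+\E\Big[\mathbf 1_{\mathcal E\cap J}\Big(\frac{V_2}{\alpha R(t_2)}-\xi\Big)\Big].
\end{equation}

Put $\eta=(\log n)^2/\sqrt n$ and $y=x+20\sqrt L=x(1+o(1))$. Taylor expansion shows that, uniformly on $\mathcal E$,
\[
\sqrt n\Big(\frac{V_2}{\alpha R(t_2)}-\xi\Big)=Z'-Z+x+O(\eta),
\]
and that $J$ agrees with $\{Z\ge y\}$ unless $|Z-y|=O(\eta)$.

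The multivariate Berry--Esseen theorem \citep{Bentkus} states that the law of $(Z,Z')$ differs from the Gaussian law with the same covariance by $O(n^{-1/2})$, uniformly over convex sets. So the exceptional strip has probability $O(\eta)$. Moreover, $Z'-Z+x=O(\log n)$ on $\mathcal E$. Integrating tail probabilities over this range, $\sqrt n$ times the expectation in \eqref{eq:excess} equals the Gaussian value of $\E[(Z'-Z+x)\ind{Z\ge y}]$, up to $O(\eta\log n)$.

Under the Gaussian law, $\E[Z'\mid Z]=Z/(4\sigma^2)$ and $\E[Z\mid Z\ge y]=y+o(1)$. That value is therefore
\[
\P(Z\ge y)\,\frac{x}{4\sigma^2}\,(1+o(1))=n^{-1/4+o(1)}.
\]
Thus $\FDR/\alpha\ge1+n^{-3/4+o(1)}-O((\log n)^3/n)>1$ for large $n$.

\emph{Part (b).} Let $m=1000\ell$ and $t_1=\alpha/1000$. Take $\ell$ tests of type B and let the others be of type A. Under $P_0$ all hypotheses are true. Under $P_1$ exactly those of type B are false. Under $P_1$ we have $\overline V(t_2)/m\to0.999\,t_1$ in probability, while $\alpha R(t_2)/m\ge t_1$. This proves the first assertion.

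Under $P_0$ the variable $S/2$ is binomial, and \eqref{eq:simes} gives $\E\xi=1-2^{-m}$. If $\alpha\xi>1$, then $S\le0.9m$ or $R(t_1)\ge0.9\ell$. Since $\E R(t_1)=\alpha\ell$, the Hoeffding and Chernoff bounds give
\[
P_0(\alpha\xi>1)\le e^{-5\ell}+(e\alpha/0.9)^{0.9\ell}\le2\cdot0.35^\ell .
\]
As $\xi=O(m)$, it follows from \eqref{eq:simes} that $P_0(\mathcal A)\ge\alpha-O(m\,0.35^\ell)$.

Let $\mathcal B$ be the event that the given procedure rejects something. It contains $\mathcal A$, and $P_0(\mathcal B)\le\alpha$. Hence $P_0(\mathcal B\setminus\mathcal A)=O(m\,0.35^\ell)$. Now $P_1$ is $P_0$ conditioned on an event of probability $(t_2-t_1)^\ell\ge0.37^\ell$, so $P_1(\mathcal B\setminus\mathcal A)\to0$. Finally, $\xi\to1$ in $P_1$-probability, so $P_1(\mathcal A)\to\alpha$ by \eqref{eq:simes}. Therefore $P_1(\mathcal B)\le\alpha+o(1)$.
\end{proof}

\end{document}
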